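\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\ch}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Universal representations of optimal growth]
{Universal hypercyclic representations of optimal growth for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-compact, locally compact, second countable group has a universal hypercyclic representation on a Hilbert space. This settles the case left open by Glasner and Weiss. The representation models an action with an arbitrary $\sigma$-finite measure exactly when almost all stabilizers are unconfined, and no universal representation models more. For a submultiplicative weight $\om$, a universal Hilbert space representation with $\|S_g\|\le\om(g)$ exists if and only if $\om^{-2}$ is integrable. We also find the threshold for $L_p$, $1<p<\infty$, and construct universal representations on many other Banach and Fr\'echet spaces.
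\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g\mapsto S_g$ be a representation of a topological group $G$ on a Banach or Fr\'echet space $B$. A vector is {\em hypercyclic} if its orbit is dense. If $B$ carries an ergodic invariant probability measure of full support, then almost every vector is hypercyclic. Glasner and Weiss \cite{GW} discovered that the measures of this kind for a single representation can exhaust the free ergodic actions of $G$.

\begin{defn}[\cite{GW}]
The representation $S$ is {\em universal} if each free ergodic probability preserving action of $G$ is isomorphic to $(B,\nu,S)$ for some invariant probability measure $\nu$ of full support.
\end{defn}

Except in the last section, $G$ is a non-compact, locally compact, second countable group, and $\la$ is a right Haar measure. Linear spaces are non-zero and separable, over the real or complex scalars. Representations are strongly continuous, hence jointly continuous. Actions are Borel actions on standard Borel spaces, and an action is {\em free} if almost every stabilizer $G_x$ is trivial. Isomorphisms are defined between invariant conull Borel sets.

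Universal representations on Hilbert space are constructed in \cite{GW} for countable groups, for compactly generated groups, and for increasing unions of compact open subgroups. The general case is left open there. Countable groups are treated by embedding them in finitely generated ones, and Caprace and Cornulier \cite{CC} showed that there is no such embedding theorem for locally compact groups.

We settle the general case. We also remove the assumptions of ergodicity and invariance, and replace freeness by a necessary and sufficient condition. As in \cite{HZ} for discrete groups, call a closed subgroup {\em confined} if some compact subset of $G\setminus\{e\}$ meets all of its conjugates, and {\em unconfined} otherwise. The trivial subgroup is unconfined.

\begin{defn}
A {\em measured action} $(X,\mu)$ is an action of $G$ on $X$ together with any non-zero $\sigma$-finite Borel measure $\mu$. A representation {\em models} $(X,\mu)$ if there is an equivariant Borel injection $\phi$ from an invariant conull Borel subset of $X$ into the set of hypercyclic vectors. It is {\em strongly universal} if it models every measured action in which almost all stabilizers are unconfined.
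\end{defn}

By the Lusin--Souslin theorem, such a $\phi$ is an isomorphism onto $(B,\phi_*\mu,S)$. If $\mu$ is quasi-invariant, the support of $\phi_*\mu$ is closed, invariant and contains a hypercyclic vector, so it is all of $B$. Thus {\em strongly universal representations are universal}. Conversely, an ergodic quasi-invariant measure of full support gives full measure to every non-empty invariant open set, and so is carried by hypercyclic vectors. For ergodic actions our notion of a model is therefore that of \cite{GW}.

\begin{thm}\label{main}
Every non-compact, locally compact, second countable group $G$ has a faithful universal representation $S$ on a separable Hilbert space. It can be chosen so that, for every measured action $(X,\mu)$, the following are equivalent.
\begin{enumerate}
\item $S$ models $(X,\mu)$.
\item Some universal representation of $G$ on a Fr\'echet space models $(X,\mu)$.
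\item $G_x$ is unconfined for $\mu$-almost every $x$.
\end{enumerate}
\end{thm}

In particular $S$ models all free nonsingular actions, including the stationary and the infinite measure preserving ones. It also models actions which are far from free. For example, let the group of finitary permutations of $\N$ act on i.i.d.\ sequences over a countable alphabet, each letter having positive probability. Then (3) holds precisely when the alphabet is infinite.

Our second theorem determines how small the operators can be. A {\em weight} is a Borel function $\om:G\to(0,\infty)$ which is bounded on compact sets and satisfies $\om(gh)\le\om(g)\om(h)$. For any representation on a Banach space, $g\mapsto\|S_g\|$ is a weight.

\begin{thm}\label{growth}
Let $\om$ be a weight on $G$.
\begin{enumerate}
\item There is a universal representation on a Hilbert space with $\|S_g\|\le\om(g)$ for all $g$ if and only if $\int_G\om^{-2}\,d\la<\infty$.
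\item For $1<p<\infty$, there is a universal representation on $L_p[0,1]$ with $\sup_g\|S_g\|/\om(g)<\infty$ if and only if $\int_G\om^{-\max(p,2)}\,d\la<\infty$.
\end{enumerate}
When these representations exist, they can be taken strongly universal.
\end{thm}

For $\Z^d$ or $\R^d$, the bound $(1+|g|)^{d/2}(1+\log(1+|g|))^\beta$, $\beta\ge0$, is thus achievable on Hilbert space exactly when $\beta>1/2$. For finitely generated groups we get the following.

\begin{cor}\label{fg}
Let $G$ be an infinite group with a finite symmetric generating set $\mathfrak a$. Let $B_n$ be the ball of radius $n$ and $\gamma=\lim|B_n|^{1/n}$. There is a universal representation on a Hilbert space with $\|S_a\|\le t$ for all $a\in\mathfrak a$ if and only if $t>\sqrt\gamma$.
\end{cor}

For the free group of rank $d$ with its standard generators, the threshold is $\sqrt{2d-1}$.

Glasner and Weiss also ask which Banach or Fr\'echet spaces can take the place of Hilbert space. We give a partial answer.

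\begin{thm}\label{spaces}
A separable Fr\'echet space $B$ carries a strongly universal representation of $G$ in each of the following cases.
\begin{enumerate}
\item $B$ has a complemented subspace isomorphic to $L_p[0,1]$ for some $1\le p<\infty$, for instance to $\ell_2$.
\item $G$ is countable, and $B$ has a complemented subspace isomorphic to an infinite-dimensional Banach space with a symmetric basis, for instance to $c_0$ or $\ell_p$, $1\le p<\infty$.
\end{enumerate}
\end{thm}

The closest work after \cite{GW} is that of Grivaux \cite{Gr}, which concerns a single operator. She gave a universality criterion that avoids the random walk ergodic theorem used in \cite{GW}, and characterized the universal weighted shifts on $\ell_p$ and $c_0$. For $G=\Z$ this gives the ``if'' part of Theorem \ref{growth}(1), and the ``only if'' part among weighted shifts. She also found universal operators on all separable Banach spaces having a complemented subspace with a subsymmetric basis. For general groups, weighted translations were used to linearize topological actions by Baayen and de Groot \cite{BG}, and their hypercyclic vectors were studied by Abakumov and Kuznetsova \cite{AK}.

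From \cite{GW} we take the idea of reading a function along orbits and altering it on towers. We replace their induction by a category argument. This is a familiar device in ergodic theory \cite{BKS}, and it is used for single universal operators in \cite[Section 21]{Zh}. Our lower bound on the norms applies to arbitrary representations and needs no moment assumption on the measure. It is in the spirit of the link between positive entropy and $\ell_1$-structure found in \cite{GW95,KL}.

Section \ref{S:lc} constructs the representation and the models. Section \ref{S:spaces} transfers them to other spaces. Section \ref{S:nec} proves the necessary conditions, and Section \ref{S:limits} shows that several further extensions are false. We do not know the answer to the following.

\begin{prob}
Does every Banach space with a subsymmetric basis carry a universal representation of every countably infinite group?
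\end{prob}

\section{The general locally compact case}\label{S:lc}

\subsection{The weighted translation representation}

The first lemma also follows from the proper metrics of exponential growth constructed by Haagerup and Przybyszewska \cite{HP}. We include a short proof.

\begin{lem}\label{weight}
There is a weight $\om\ge1$ on $G$ with $\int\om^{-1}\,d\la<\infty$.
\end{lem}

\begin{proof}
Let $V$ be a compact neighborhood of $e$, and let $K_1\subset K_2\subset\cdots$ be non-empty compact sets whose interiors cover $G$. Choose finite sets $T_n$ with $K_nV\subset VT_n$. By induction $K_{n_1}\cdots K_{n_r}V\subset VT_{n_1}\cdots T_{n_r}$, so
$$
\la(K_{n_1}\cdots K_{n_r})\le\la(V)\,|T_{n_1}|\cdots|T_{n_r}|.
$$
Put $c_n=3^n|T_n|$ and
$$
\om(g)=\min\{c_{n_1}\cdots c_{n_r}: r\ge1,\ g\in K_{n_1}\cdots K_{n_r}\}.
$$
This function is submultiplicative and is at most $c_n$ on $K_n$. Its sublevel sets are compact, so it is Borel. Finally,
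$$
\int\om^{-1}\,d\la\le\sum_{r\ge1}\sum_{n_1,\dots,n_r}
\frac{\la(K_{n_1}\cdots K_{n_r})}{c_{n_1}\cdots c_{n_r}}
\le\la(V)\sum_{r\ge1}\Big(\sum_{n\ge1}3^{-n}\Big)^r=\la(V).
$$
\end{proof}

For the rest of this section fix $1\le p<\infty$, a separable Banach space $F$, and any weight $\om$ with $\int\om^{-p}\,d\la<\infty$. Let $w$ be the probability measure proportional to $\om^{-p}\la$. It has the same null sets as $\la$. Define
$$
Z=L_p(G,w;F),\qquad (S_g\xi)(h)=\xi(hg).
$$

\begin{lem}\label{rep}
$S$ is a faithful representation of $G$ on $Z$, and $\|S_g\|\le\om(g)$.
\end{lem}

\begin{proof}
Since $\om(h)\le\om(hg^{-1})\om(g)$,
\begin{align*}
\int\|\xi(hg)\|^p\om(h)^{-p}\,d\la(h)&=\int\|\xi(h)\|^p\om(hg^{-1})^{-p}\,d\la(h)\\
&\le\om(g)^p\int\|\xi(h)\|^p\om(h)^{-p}\,d\la(h).
\end{align*}
Clearly $S_gS_k=S_{gk}$. For $\xi$ in the dense subspace $C_c(G;F)$, the map $g\mapsto S_g\xi$ is continuous by dominated convergence. As $\om$ is locally bounded, this extends to all $\xi\in Z$. If $g\ne e$, then $S_g$ moves any $\xi\in C_c(G;F)$ with $\xi(g)\ne\xi(e)$.
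\end{proof}

\subsection{The construction of the model}

We use Varadarajan's theorem \cite[Theorem 3.2]{Va}: every standard Borel $G$-space is isomorphic to an invariant Borel subset of a compact metrizable space on which $G$ acts continuously. This lets us work with towers whose bases are open sets. They are supplied by the next lemma.

\begin{lem}\label{towers}
Let $G$ act continuously on a metrizable space $X$, and let $C\subset G\setminus\{e\}$ be compact.
\begin{enumerate}
\item If $G_y\cap C=\emptyset$, then $y$ has an open neighborhood $V$ with $CV\cap V=\emptyset$.
\item Suppose $G_x$ is unconfined, $K\subset G$ is compact and $N\ge1$. There are $g_1,\dots,g_N\in G$ and an open $W\ni x$ such that the sets $Kg_jW$ are pairwise disjoint and $Cg_jW\cap g_jW=\emptyset$ for each $j$.
\end{enumerate}
\end{lem}

\begin{proof}
1.\ Otherwise there are $c_n\in C$ and $y_n\to y$ with $c_ny_n\to y$. A limit point of $(c_n)$ then lies in $G_y\cap C$.

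2.\ We claim that for each compact $Q\subset G$ there is $y\in Gx\setminus Qx$ with $G_y\cap C=\emptyset$. If $G_x$ is trivial, take $y=gx$ with $g\notin Q$, which is possible as $G$ is not compact. Otherwise fix $s\in G_x\setminus\{e\}$. The set
$$
C'=C\cup\{qsq^{-1}:q\in Q\}
$$
is compact and omits $e$, so $G_y\cap C'=\emptyset$ for some $y\in Gx$. Since $qsq^{-1}$ fixes $qx$, we have $y\notin Qx$. This proves the claim.

Apply the claim successively with $Q=\bigcup_{i<j}K^{-1}Kg_i$. We get points $g_1x,\dots,g_Nx$ whose stabilizers miss $C$ and for which the compact sets $Kg_jx$ are pairwise disjoint. By compactness of $K$ and part (1), any sufficiently small $W$ works.
\end{proof}

\begin{thm}\label{LC}
The representation $S$ on $Z=L_p(G,w;F)$ is strongly universal.
\end{thm}

\begin{proof}
Let $(X,\mu)$ be a measured action in which almost all stabilizers are unconfined. Only the null sets of $\mu$ matter, so we may assume $\mu(X)=1$. By Varadarajan's theorem we may also assume that $X$ is compact metrizable and the action is continuous.

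\medskip
1.\ {\bf The maps $\phi_f$}:
Let $m$ be the image of $w\times\mu$ under $(g,x)\mapsto gx$. It is a probability measure on $X$. Put $\mathcal L=L_p(X,m;F)$. For a Borel function $f\in\mathcal L$ define
$$
\phi_f(x)(g)=f(gx).
$$
By Fubini's theorem,
\begin{equation}\label{iso}
\int_X\|\phi_f(x)\|_Z^p\,d\mu(x)=\|f\|_{\mathcal L}^p.
\end{equation}
Hence the Borel set $X_f=\{x:\|\phi_f(x)\|_Z<\infty\}$ is $\mu$-conull. We have $\phi_f(kx)(g)=\phi_f(x)(gk)$, so by Lemma \ref{rep} the set $X_f$ is invariant and $\phi_f:X_f\to Z$ is equivariant. This map is Borel because $x\mapsto\|\phi_f(x)-\xi\|_Z$ is Borel for each $\xi\in Z$. We shall show that it gives a model for a residual set of $f\in\mathcal L$.

\medskip
2.\ {\bf Making all orbits enter an open set}:
Let $U\subset Z$ be non-empty and open, let $f:X\to F$ be bounded and Borel, and let $\eta>0$. We construct a bounded Borel $f'$ with $\|f-f'\|_{\mathcal L}<\eta$ such that the orbit of $\phi_{f'}(x)$ meets $U$ whenever $G_x$ is unconfined.

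Choose $\xi\in C_c(G;F)$ and $\del>0$ so that $U$ contains the closed ball of radius $2\del$ about $\xi$. Let $M$ be a uniform bound for both $f$ and $\xi$. Choose a non-empty compact $K\subset G$ and an integer $N$ with
$$
(2M)^p\,w(G\setminus K)<\del^p,\qquad (2M)^p/N<\eta^p.
$$
The set
$$
C=\{h^{-1}g: g,h\in K,\ \|\xi(g)-\xi(h)\|\ge\del\}
$$
is compact and does not contain $e$.

(a) {\em Choosing the towers}:
Apply Lemma \ref{towers}(2) at every point with unconfined stabilizer. Countably many of the resulting open sets, say $W_1,W_2,\dots$, cover all these points. The sets
$$
X_i=GW_i\setminus\bigcup_{l<i}GW_l
$$
are Borel, invariant and pairwise disjoint. For each $i$ the lemma provides $N$ disjoint sets $Kg_jW_i$, and one of them meets $X_i$ in a set of $m$-measure at most $m(X_i)/N$. So there is a translate $V_i$ of $W_i$ such that, with $D_i=KV_i\cap X_i$,
$$
CV_i\cap V_i=\emptyset,\qquad m(D_i)\le m(X_i)/N.
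$$
The sets $D_i$ are disjoint, and their union has measure at most $1/N$.

(b) {\em Copying $\xi$ onto the towers}:
Let $(k_l)$ be a dense sequence in $K$. Since $V_i$ is open, $KV_i=\bigcup_lk_lV_i$. For $z\in D_i$ put $f'(z)=\xi(k_l)$, where $l$ is the first index with $z\in k_lV_i$. Outside $\bigcup_iD_i$ put $f'=f$. Then $f'$ is Borel, is bounded by $M$, and satisfies $\|f-f'\|_{\mathcal L}^p\le(2M)^p/N<\eta^p$.

Suppose $G_x$ is unconfined. Then $x\in X_i$ for some $i$, and the orbit of $x$ contains a point $y\in V_i\cap X_i$. Let $g\in K$. We have $gy\in D_i$, so $f'(gy)=\xi(k_l)$ for an index $l$ with $k_l^{-1}gy\in V_i$. Hence $k_l^{-1}g\notin C$, which gives $\|f'(gy)-\xi(g)\|<\del$. It follows that
$$
\|\phi_{f'}(y)-\xi\|_Z^p\le\del^p+(2M)^pw(G\setminus K)\le(2\del)^p.
$$
Thus $\phi_{f'}(y)\in U$, as required.

\medskip
3.\ {\bf Generic hypercyclicity}:
For a non-empty open $U\subset Z$ put $\widetilde U=\bigcup_gS_gU$. For $\ep>0$ consider
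$$
\mathcal O(U,\ep)=\{f\in\mathcal L:\mu(\phi_f^{-1}\widetilde U)>1-\ep\}.
$$
Bounded functions are dense in $\mathcal L$, so this set is dense by Step 2. If $f_n\to f$ in $\mathcal L$, then $\phi_{f_n}\to\phi_f$ in $\mu$-measure by (\ref{iso}). As $\widetilde U$ is open, $\liminf\mu(\phi_{f_n}^{-1}\widetilde U)\ge\mu(\phi_f^{-1}\widetilde U)$. Hence $\mathcal O(U,\ep)$ is open.

Intersect these sets over $U$ in a countable base and over $\ep=1/n$. We find that, for a residual set of $f$, the invariant Borel set
$$
X_f'=\{x\in X_f:\phi_f(x)\text{ is hypercyclic}\}
$$
is $\mu$-conull.

\medskip
4.\ {\bf Generic injectivity}:
For a Borel set $A\subset X$ and $\ep>0$, let $\mathcal I(A,\ep)$ be the set of $f\in\mathcal L$ for which some continuous $\theta:F\to[0,1]$ satisfies
$$
\int|\theta\circ f-\ch_A|\,dm<\ep.
$$
This set is open. To see that it is dense, let $f$ take finitely many values, and let $b\in F$ be a small non-zero vector which is not a difference of two of them. Then $f+b\ch_A$ takes disjoint finite sets of values on $A$ and on $X\setminus A$, so it lies in $\mathcal I(A,\ep)$.

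Let $(A_k)$ be a countable base of $X$, and let $f$ belong to the residual set $\bigcap_{k,n}\mathcal I(A_k,2^{-n})$. There are continuous functions $\theta_{k,n}$ and an $m$-conull Borel set $Y$ on which $\theta_{k,n}\circ f\to\ch_{A_k}$ pointwise, for every $k$. Therefore $f$ is injective on $Y$.

\medskip
5.\ {\bf Conclusion}:
By Baire's theorem some Borel $f$ satisfies the conclusions of both Steps 3 and 4. Set
$$
X_0=\{x\in X_f':gx\in Y\text{ for $\la$-almost every }g\}.
$$
This set is Borel. It is invariant because $\la$ is right invariant, and $\mu$-conull because $m(Y)=1$. Suppose $x,y\in X_0$ and $\phi_f(x)=\phi_f(y)$. For almost every $g$ we have $gx,gy\in Y$ and $f(gx)=f(gy)$. For any such $g$ we get $gx=gy$, so $x=y$. Thus $\phi_f$ restricted to $X_0$ is the required injection.
\end{proof}

Take $p=2$, let $F$ be the scalar field, and use the weight of Lemma \ref{weight}. We obtain the first assertion of Theorem \ref{main} and the implications $(3)\Rightarrow(1)\Rightarrow(2)$.

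\section{The case of other Banach and Fr\'echet spaces}\label{S:spaces}

Suppose a continuous linear injection $J$ with dense range intertwines two representations. Then $J$ takes hypercyclic vectors to hypercyclic vectors. So if the first representation is strongly universal, the second is too. We use this to enlarge a space along its fixed vectors.

\begin{lem}\label{enlarge}
Let $S$ be a strongly universal representation on a Banach space $Z$, and suppose that $Z$ has an infinite-dimensional complemented subspace $F$ consisting of fixed vectors. Then every separable Fr\'echet space $B$ containing a complemented copy of $Z$ carries a strongly universal representation $\widetilde S$. If $B$ is a Banach space, one can have $\sup_g\|\widetilde S_g\|/\|S_g\|<\infty$.
\end{lem}

\begin{proof}
Write $Z=Z_0\oplus F$. Then $B=Z_0\oplus Y$, where $Y$ is a separable infinite-dimensional Fr\'echet space.

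We first find a continuous linear injection $R:F\to Y$ with dense range. By Markushevich's theorem \cite[Section 1.f]{LTz}, $F$ has a biorthogonal sequence $(f_n,f_n^*)$ whose functionals separate points. Normalize it so that $\|f_n^*\|=1$. In $Y$ take a linearly independent sequence $(d_n)$ with dense span. Inductively put $y_n=d_n-\sum_{k<n}y_k^*(d_n)y_k$, and choose a continuous functional $y_n^*$ which is $1$ at $y_n$ and $0$ at $y_1,\dots,y_{n-1}$. This gives a biorthogonal sequence with dense span. Rescale it so that $\sum y_n$ converges absolutely for each continuous seminorm. Then $Rf=\sum_nf_n^*(f)y_n$ is as required.

For $z\in Z_0$, $f\in F$ and $y\in Y$ define
$$
J(z+f)=z+Rf,\qquad\widetilde S_g(z+y)=JS_gz+y.
$$
The map $J:Z\to B$ is a continuous injection with dense range. Since $S_gf=f$,
$$
\widetilde S_gJ(z+f)=JS_gz+Jf=JS_g(z+f).
$$
So the continuous operators $\widetilde S_g$ satisfy the group law on a dense subspace, and hence everywhere. Strong continuity is clear from the formula, and $J$ transfers strong universality. The norm estimate also follows from the formula, because $\|S_g\|\ge1$.
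\end{proof}

\begin{proof}[Proof of Theorem \ref{spaces}]
Let $\om$ be the weight of Lemma \ref{weight}.

1.\ The space $Z=L_p(G,w;L_p[0,1])$ is the $L_p$ space of a non-atomic standard probability space, so it is isometric to $L_p[0,1]$. The constant functions on $G$ form an infinite-dimensional space of fixed vectors, which is the range of the projection $\xi\mapsto\int\xi\,dw$. Apply Theorem \ref{LC} and Lemma \ref{enlarge}.

2.\ Let $E$ have a symmetric basis, indexed as $(b_{h,n})_{h\in G,\,n\in\N}$. After renorming \cite[Section 3.a]{LTz}, the basis is normalized, its permutations are isometries, and multiplying the coefficients by scalars of modulus at most one does not increase the norm. Therefore
$$
T_gb_{h,n}=\frac{\om(h)}{\om(hg^{-1})}\,b_{hg^{-1},n}
$$
defines a representation on $E$ with $\|T_g\|\le\om(g)$. Take $p=1$ and $F=\ell_1$ in Theorem \ref{LC}. The map
$$
J:L_1(G,w;\ell_1)\to E,\qquad J\xi=\sum_{h,n}\frac{\xi(h)_n}{\om(h)}\,b_{h,n},
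$$
is a bounded injection with dense range, and $JS_g=T_gJ$. Hence $T$ is strongly universal.

Let $\Pi_h$ be the contraction which sends $b_{e,n}$ to $b_{h,n}$ for every $n$ and annihilates the other basis vectors. The series
$$
P=\om(e)\sum_{h\in G}\om(h)^{-1}\Pi_h
$$
converges in norm. Since $\Pi_h\Pi_e=\Pi_h$ and $\Pi_h\Pi_k=0$ for $k\ne e$, the operator $P$ is a projection. Its range is the closed span of the linearly independent vectors $\sum_h\om(h)^{-1}b_{h,n}$, $n\in\N$, and these are fixed by $T$. Lemma \ref{enlarge} now applies.
\end{proof}

\section{The necessary conditions}\label{S:nec}

\subsection{The Poisson action and the stabilizers}

Let $(\Omega,\PP)$ be the Poisson point process on $G\times[0,1]$ whose intensity is left Haar measure times Lebesgue measure. The group acts by left translation in the first coordinate and preserves $\PP$. Almost surely the configuration is non-empty and its points have distinct second coordinates, so the action is free.

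For a compact $K\subset G$, let $\mathcal F_K$ be the $\sigma$-algebra generated by the part of the configuration in $K\times[0,1]$. Disjoint sets give independent $\sigma$-algebras. If $\tau$ is $\mathcal F_K$-measurable, then $x\mapsto\tau(gx)$ is $\mathcal F_{g^{-1}K}$-measurable. The $\mathcal F_K$ generate the Borel $\sigma$-algebra, so the action is mixing, and in particular ergodic. Thus every universal representation models $(\Omega,\PP)$.

\begin{proof}[End of the proof of Theorem \ref{main}]
It remains to prove $(2)\Rightarrow(3)$. A universal representation models the Poisson action, so it has a vector with trivial stabilizer. Let $C\subset G\setminus\{e\}$ be compact. By Lemma \ref{towers}(1), there is a non-empty open set of vectors whose stabilizers miss $C$. The orbit of any hypercyclic vector $v$ enters this set, so some conjugate of $G_v$ misses $C$. Hence hypercyclic vectors have unconfined stabilizers. Equivariant injections preserve stabilizers, and (3) follows.
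\end{proof}

\subsection{The growth of the norms}

Below, $\sigma_1,\sigma_2,\dots$ are independent symmetric random signs. We need the following form of the contraction principle of Ledoux and Talagrand \cite[Section 4.2]{LT}, and we recall its proof.

\begin{lem}\label{contraction}
If $T\subset\R^n$ is non-empty and bounded, $a_1,\dots,a_n\ge0$, and $\psi:\R\to\R$ is $1$-Lipschitz, then
$$
\E\sup_{t\in T}\sum_i\sigma_ia_i\psi(t_i)\le\E\sup_{t\in T}\sum_i\sigma_ia_it_i.
$$
\end{lem}

\begin{proof}
For any bounded function $\Phi$ on $T$,
\begin{align*}
\sup_t\big(\Phi(t)+a_i\psi(t_i)\big)&+\sup_s\big(\Phi(s)-a_i\psi(s_i)\big)\\
&\le\sup_{s,t}\big(\Phi(t)+\Phi(s)+a_i|t_i-s_i|\big)\\
&=\sup_t\big(\Phi(t)+a_it_i\big)+\sup_s\big(\Phi(s)-a_is_i\big).
\end{align*}
Conditioning on the other signs, we can therefore remove $\psi$ from one coordinate at a time.
\end{proof}

Recall that a Banach space has {\em type} $r$ if there is a constant $A$ such that $\E\|\sum\sigma_iu_i\|\le A(\sum\|u_i\|^r)^{1/r}$ for all finite families $(u_i)$. Hilbert space has type $2$, and $L_s$ has type $\min(s,2)$ for $1<s<\infty$ \cite[Chapter 9]{LT}.

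\begin{thm}\label{lower}
Let $S$ be a representation of $G$ on a Banach space $B$ whose dual has type $r\in(1,2]$, and let $1/q+1/r=1$. Suppose there is an equivariant measurable map $\phi:\Omega\to B$ which is not almost surely constant. Then
$$
\int_G\|S_g\|^{-q}\,d\la(g)<\infty.
$$
In particular this holds if $S$ is universal.
\end{thm}

\begin{proof}
We regard $B$ as a real space.

\medskip
1.\ {\bf A local function correlated with $\phi$}:
Let $\psi(t)=\max(-1,\min(t,1))$. Countably many functionals separate the points of $B$, so $u\circ\phi$ is not almost surely constant for some $u\in B^*$. After multiplying $u$ by a small positive number, the same is true of $\chi=\psi\circ u\circ\phi$.

By martingale convergence there is a compact symmetric neighborhood $K$ of $e$ for which $\E(\chi\mid\mathcal F_K)$ is not constant. The function
$$
\tau=\tfrac12\big(\E(\chi\mid\mathcal F_K)-\E\chi\big)
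$$
is $\mathcal F_K$-measurable, has mean zero and satisfies $|\tau|\le1$. Moreover $\E(\tau\chi)=2c$, where $c=\E\tau^2>0$. Choose $R>0$ with $\PP(\|\phi\|>R)\le c$.

\medskip
2.\ {\bf Coupling the signs with the process}:
Let $g_1,\dots,g_n\in G$ be such that the sets $Kg_i$ are pairwise disjoint. Their inverses $g_i^{-1}K$ are disjoint too, so the variables $\tau(g_ix)$ are independent. Given $x\in\Omega$, choose signs $\sigma_1,\dots,\sigma_n$ independently, with conditional means $\tau(g_ix)$. For every $s\in\{\pm1\}^n$, the probability that $\sigma=s$ is
$$
\E\prod_i\frac{1+s_i\tau(g_ix)}2=2^{-n}.
$$
So the $\sigma_i$ are independent symmetric signs. On the other hand, $\E\big(\sigma_i\chi(g_ix)\big)=\E(\tau\chi)=2c$.

Put $u_i=u\circ S_{g_i}$, so that $\psi(u_i(\phi(x)))=\chi(g_ix)$ almost surely. For $a_i\ge0$, Lemma \ref{contraction} gives
\begin{align*}
R\,\E\Big\|\sum_i\sigma_ia_iu_i\Big\|
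&\ge\E\sup_{\|v\|\le R}\sum_i\sigma_ia_i\psi(u_i(v))\\
&\ge\E\Big(\ch_{\{\|\phi(x)\|\le R\}}\sum_i\sigma_ia_i\chi(g_ix)\Big)\\
&\ge\big(2c-\PP(\|\phi\|>R)\big)\sum_ia_i\ \ge\ c\sum_ia_i.
\end{align*}
In the second line we took $v=\phi(x)$ when $\|\phi(x)\|\le R$, and $v=0$ otherwise. In the third we used $|\chi|\le1$.

\medskip
3.\ {\bf Conclusion}:
If $A$ is the type $r$ constant of $B^*$, Step 2 yields
$$
c\sum_ia_i\le RA\|u\|\Big(\sum_ia_i^r\|S_{g_i}\|^r\Big)^{1/r}.
$$
Take $a_i=\|S_{g_i}\|^{-q}$. Then $a_i^r\|S_{g_i}\|^r=a_i$, and so
\begin{equation}\label{sum}
\sum_i\|S_{g_i}\|^{-q}\le(RA\|u\|/c)^q.
\end{equation}
The right side does not depend on $g_1,\dots,g_n$.

Now let $(g_i)$ be a maximal family with the sets $Kg_i$ pairwise disjoint. It is countable, it satisfies (\ref{sum}), and by maximality $G=\bigcup_iK^2g_i$. By uniform boundedness, $M=\sup_{k\in K^2}\|S_k\|$ is finite. For $k\in K^2$ we have $\|S_{g_i}\|\le M\|S_{kg_i}\|$. Since $\la$ is right invariant,
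$$
\int_G\|S_g\|^{-q}\,d\la(g)\le\la(K^2)\,M^q\sum_i\|S_{g_i}\|^{-q}<\infty.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Necessity follows from Theorem \ref{lower}, with $q=2$ for Hilbert space and $q=\max(p,2)$ for $L_p[0,1]$.

Sufficiency in (1), and in (2) for $p\ge2$, follows from Lemma \ref{rep} and Theorem \ref{LC}, applied with $F=L_2[0,1]$ and $F=L_p[0,1]$ respectively. For $1<p<2$, the Rademacher functions span a complemented copy of Hilbert space in $L_p[0,1]$. Apply Lemma \ref{enlarge} to the representation on $L_2(G,w;L_2[0,1])$ and its subspace of constant functions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fg}]
As $\mathfrak a$ is symmetric, $t<1$ is impossible. For $t\ge1$ the requirement is that $\|S_g\|\le t^{|g|}$ for all $g$, where $|g|$ is the word length. By Theorem \ref{growth} it can be met exactly when $\sum_gt^{-2|g|}<\infty$. This sum diverges for $t=1$. For $t>1$ it equals $(1-t^{-2})\sum_{n\ge0}|B_n|t^{-2n}$. By submultiplicativity $|B_n|\ge\gamma^n$ for all $n$, so the series converges if and only if $t^2>\gamma$.
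\end{proof}

\section{The remaining hypotheses}\label{S:limits}

1.\ {\bf Non-compactness}:
A compact group has compact orbits, hence no hypercyclic vectors. So no representation models its action on itself.

\medskip
2.\ {\bf Local compactness}:
Theorem \ref{main} does not extend to Polish groups. In fact, {\em a closed subgroup $G$ of the permutation group of $\N$ which has a universal representation on a Banach space is locally compact.}

To see this, we may assume that $G$ is not compact. Then it has a base at $e$ of open subgroups $V_1\supset V_2\supset\cdots$ of infinite index. The action on $I=\bigsqcup_nG/V_n$ is faithful and has infinite orbits, so the Bernoulli action on $[0,1]^I$ is free and ergodic. Let $(B,\nu,S)$ be a model of it with full support.

By uniform boundedness, $M=\sup_{g\in V}\|S_g\|$ is finite for some $V=V_k$. If $g,h\in V$ and $\|S_gv-S_hv\|>2M\ep$, then $S_g$ and $S_h$ map the $\ep$-ball about $v$ to disjoint sets, each with the same positive measure as that ball. So all $V$-orbits in $B$ are totally bounded. Hence every sequence in $\{S_g:g\in V\}$ has a pointwise convergent subsequence. It follows that $\{f\circ S_g:g\in V\}$ is relatively compact in $L_2(\nu)$, first for bounded continuous $f$ and then for all $f\in L_2(\nu)$. Applied to the coordinate functions of $[0,1]^I$, this shows that $V$ has finite orbits on $I$. Thus $V_n$ has finite index in $V$ for all $n\ge k$, and $V$ is compact.

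\medskip
3.\ {\bf The null set}:
A model in a Banach space cannot always be defined at every point. Let $\Z$ act on the circle by an irrational rotation, and let $\phi$ be an everywhere defined equivariant Borel map into a Banach space. For some $R$, the set $\{\|\phi\|\le R\}$ is comeager in an open arc $W$. There is an orbit which avoids the meager set $W\cap\{\|\phi\|>R\}$. It visits $W$ with bounded gaps, so its image is bounded and therefore not dense.

\medskip
4.\ {\bf Symmetry of the basis}:
In Theorem \ref{spaces}(2), ``symmetric'' cannot be weakened to ``unconditional''. Gowers and Maurey \cite{GM} showed that there is a space with an unconditional basis on which every operator is the sum of a diagonal and a strictly singular operator. Let $S$ be a representation of the free group of rank two on this space, and let $g$ be the commutator of the generators. Then $S_g-I$ is strictly singular, so the spectrum of $S_g$ is countable. If $S$ modelled the Poisson action, $S_g$ would be ergodic for a measure of full support, and hence frequently hypercyclic by Birkhoff's theorem. This contradicts Shkarin's theorem \cite{Sh} that the spectrum of a frequently hypercyclic operator has no isolated points.

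\end{document}
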